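\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\de}{\,\mathrm d}
\newcommand{\BL}{\mathrm{BL}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Dirac}{\boldsymbol\delta}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\div}{\operatorname{div}}

\begin{document}

\title[Annihilating Coulomb particles in the plane]
{From annihilating Coulomb particles in the plane to the signed vortex equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

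\begin{abstract}
We consider $n$ positive and negative point charges in the plane. They follow the gradient flow of their unregularised Coulomb energy, and two opposite charges annihilate when they come within a distance $\delta_n\to0$. We prove that, along subsequences and on arbitrary time intervals, the densities of the surviving particles converge to the positive and negative parts of an entropy solution of the signed Chapman--Rubinstein--Schatzman--E equation $\partial_t\kappa=\div(|\kappa|\,\nabla V*\kappa)$. The initial density need only be bounded and integrable, and the two species need not be separated. The whole sequence converges as long as there is a piecewise smooth entropy solution. For independently sampled particles the result holds almost surely with $\delta_n=n^{-a}$ for every $0<a<1/2$, while for $a\ge1/2$ it fails for some deterministic data of optimal accuracy. The main tool is an optimal partial transport problem with logarithmic cost. Its optimality conditions control the singular repulsion, and show that the particles do not concentrate at scales far below $\delta_n$.
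\end{abstract}

\maketitle

\section{Introduction}

Vortices in a superconductor and screw dislocations in a crystal are modelled as points in the plane which carry a sign, interact logarithmically, and disappear in pairs. The standard continuum description of a large number of them is the signed vortex equation of Chapman, Rubinstein and Schatzman \cite{CRS96} and E \cite{E94}. Van Meurs and Morandotti \cite{vMM19} started the programme of deriving such equations from particles that annihilate. They work on the line, with a regular interaction between opposite charges and with a bounded number of sign changes in the initial data. As open directions they name the singular attraction, two space dimensions and the removal of the separation assumption, and they suggest annihilation at a small positive distance as a way of regularising collisions.

In this paper we adopt that annihilation rule and settle these three points together. To our knowledge, this is the first derivation of the planar signed vortex equation from particle dynamics.

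We first describe the two models and the result. We then compare it with earlier work, explain the proof, and say what is left open.

\subsection{The discrete problem (Coulomb particles with an annihilation radius)}

The unknowns are positions $x_1,\dots,x_n\in\R^2$ and charges $b_1,\dots,b_n\in\{-1,0,1\}$. Charge $0$ marks a particle that has been annihilated. Let
\[
V(x):=-\frac1{2\pi}\log|x|,\qquad K(x):=-\nabla V(x)=\frac{x}{2\pi|x|^2},\qquad K(0):=0 .
\]
The energy is
\[
E_n(x;b):=\frac1{2n^2}\sum_{i\ne j,\ b_ib_j\neq0}b_ib_jV(x_i-x_j),
\]
and, for a given radius $\delta_n>0$, the evolution is
\begin{equation}\label{Pn}
\left\{\begin{aligned}
&\dot x_i=\frac1n\sum_{j=1}^n b_ib_jK(x_i-x_j),\\
&b_i\text{ and }b_j\text{ are set to $0$ as soon as }b_ib_j=-1\text{ and }|x_i-x_j|\le\delta_n .
\end{aligned}\right.
\end{equation}
Definition~\ref{d:Pn} makes this precise. The force is not cut off, and there is no noise. A positive annihilation distance is a classical ingredient of dislocation models \cite{EM79}. The surviving particles are described by
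\begin{equation}\label{emp}
\mu_n^\pm(t):=\frac1n\sum_{i\,:\,b_i(t)=\pm1}\Dirac_{x_i(t)},\qquad
\kappa_n:=\mu_n^+-\mu_n^-,\qquad \mu_n:=\mu_n^++\mu_n^- .
\end{equation}

\subsection{The continuum problem (signed vortex equation)}

The expected equation for the signed density is
\begin{equation}\label{P}
\partial_t\kappa+\div\big(|\kappa|\,K*\kappa\big)=0\quad\text{in }(0,T)\times\R^2,\qquad\kappa(0)=\kappa^\circ .
\end{equation}
The positive part of $\kappa$ moves with velocity $K*\kappa$, and the negative part with the opposite velocity. Where the two parts run into each other they form a shock, at which the mass $\int|\kappa|$ is lost. Shocks are thus the continuum form of annihilation, and we work with entropy solutions (Definition~\ref{d:ent}).

\subsection{Main result: the many-particle limit}

Let $\kappa^\circ\in L^1\cap L^\infty(\R^2)$, and suppose that the initial empirical measures approximate $[\kappa^\circ]_\pm$ with an error $\eps_n$ in the bounded Lipschitz norm. Besides bounds on the initial energy and second moment, Theorem~\ref{t} assumes only that
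\[
\delta_n\to0\qquad\text{and}\qquad\log\frac{\delta_n}{\eps_n}\gg\sqrt{\log\frac1{\delta_n}} .
\]
It states that, along a subsequence and uniformly on $[0,T]$,
\[
\mu_n^+(t)\rightharpoonup[\kappa(t)]_+\qquad\text{and}\qquad\mu_n^-(t)\rightharpoonup[\kappa(t)]_-,
\]
where $\kappa$ is an entropy solution of \eqref{P}. In particular, the fraction of particles that survive until time $t$ converges to $\|\kappa(t)\|_{L^1}$. Three further statements accompany the theorem.
\begin{enumerate}[(a)]
\item If \eqref{P} has a piecewise smooth entropy solution, then it has no other entropy solution (Proposition~\ref{p:uniq}), and no subsequence is needed.
\item For independent samples of a compactly supported $\kappa^\circ$, the hypotheses hold almost surely if $\delta_n=n^{-a}$ with $0<a<1/2$ (Corollary~\ref{c:iid}).
\item The conclusion can fail when $\delta_n$ is of order $\eps_n$ or smaller (Proposition~\ref{p:sharp}). Hence the condition on $\delta_n$ is optimal up to a factor $n^{o(1)}$.
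\end{enumerate}

\subsection{Related literature}

On the line, the limit with singular attraction was obtained by van Meurs, Peletier and Po\v z\'ar \cite{vMPP22}, and extended to other potentials in \cite{vM23}. There, the primitive of $\kappa$ solves a Hamilton--Jacobi equation with a comparison principle. This structure has no counterpart for points in the plane.

For planar charges of one sign, the mean-field limit is due to Duerinckx \cite{Due16}; see Serfaty \cite{Ser20} for all dimensions. Nguyen and Serfaty \cite{NS26} treat more general forces, including attractive ones, by a multiscale metric. A loss of the form $\exp(C\sqrt{\log n})$ also appears in their planar Coulomb estimate. These works compare the particles with a regular solution of the limit equation, and do not include annihilation.

For planar charges of two signs, Garroni, van Meurs, Peletier and Scardia \cite{GvMPS20} pass to the limit with a slowly vanishing regularisation of the force, and van Meurs, Peletier and Slangen \cite{vMPS24} do so in the presence of noise. In both cases particles are not removed, and the limit conserves each species. Van Meurs and Tardy \cite{vMT26} construct the noisy system with removal upon collision, and leave its mean-field limit as a question.

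On the continuum side, Masmoudi and Zhang \cite{MZ05} study a modified signed model with regular data. Ambrosio, Mainini and Serfaty \cite{AMS11} use minimising movements, and arrive at an equation in which an unidentified measure $\mu\ge|\kappa|$ replaces $|\kappa|$. Entropy solutions of closely related hyperbolic--elliptic systems were constructed by vanishing viscosity in \cite{PD09,Che11}. We claim no novelty for the existence of entropy solutions. Section~\ref{s:ent} adapts the arguments of Kru\v zkov \cite{Kru70} and DiPerna \cite{DiP85}, and the observation that they survive the coupling to the field is due to Perthame and Dalibard \cite{PD09}.

\subsection{Discussion of the proof and of the assumptions}

The obstacle identified in \cite{vMM19,AMS11} is that the two species may form a fine mixture, in which case the limit of $|\kappa_n|$ exceeds $|\kappa|$. We exclude this as follows.
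\smallskip

\emph{Entropy inequalities below the annihilation radius}. If we mollify $\mu_n^\pm$ at a scale $\ell\ll\delta_n$, we obtain densities $\rho^\pm$ with disjoint supports. Annihilation lowers $\beta(\rho^\pm)$ for every non-decreasing $\beta$, and it almost conserves $\rho^+-\rho^-$. These two facts together give all of Kru\v zkov's inequalities, without any information on where or when particles annihilate. The inequalities in turn rule out mixtures. For this to work, $\rho^\pm$ must be transported by the mollified field, up to an error of smaller order than $\ell$. We prove this for a well-chosen $\ell$ (Proposition~\ref{p:comm}), provided that the particles do not concentrate at a still smaller scale $r$.
\smallskip

\emph{Absence of concentration}. This is the core of the paper (Proposition~\ref{p:conc}). There is no regular solution to compare with, so we measure the distance from $\mu_n^\pm$ to the whole set of densities bounded by a constant $M$. We use partial transport \cite{CM10} with the cost $\log(1+|x-z|/r)$, which is familiar from the theory of continuity equations \cite{CDL08,BOS11,Sei17}. The plan is optimised anew at each time. Its optimality gives a one-sided bound which, after the symmetrisation used in \cite{Sch96}, removes the singularity of the repulsion. Mass that would have to travel further than $\delta_n/10$ is left unassigned, and so the singularity of the attraction never enters. The outcome is an Osgood inequality in the spirit of \cite{Yud63,Loe06}.
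\smallskip

\emph{The condition on $\delta_n$}. We know nothing about the location of the unassigned mass. The strain which it creates costs a factor $\log(1/r)$, while its price per unit mass is about $\log(\delta_n/r)$. The balance between the two produces the square root in our hypothesis.

\subsection{Conclusion and outlook}

Equation \eqref{P} describes annihilating Coulomb particles as soon as the annihilation radius is slightly larger than the resolution of the initial data. We do not decide what happens for \emph{random} data when $\delta_n\lesssim n^{-1/2}$, which includes annihilation at contact. We do not prove uniqueness of entropy solutions without a regularity assumption. Finally, the transport estimate uses that $x\cdot K(x)$ is bounded, which fails for the Coulomb force in higher dimensions.

Section~\ref{s:not} contains the notation and the assumptions, and Section~\ref{s:prel} the facts that we need about \eqref{P}. The estimates on the particle system are in Section~\ref{s:Pn}. Section~\ref{s:t} contains the main theorem, and Section~\ref{s:sharp} the results on random data and on optimality.

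\section{Notation and standing assumptions}\label{s:not}

\begin{center}
\begin{tabular}{ll}
$B(x,s)$, $B_s$ & open disc of radius $s$ around $x$, respectively around $0$\\
$[f]_\pm$ & positive and negative part of $f$\\
$\sgn$ & sign function, with $\sgn0=0$\\
$\|\mu\|_{\BL}$ & $\sup\{\int\phi\de\mu:\ |\phi|\le1,\ \operatorname{Lip}\phi\le1\}$\\
$\chi$ & the probability density proportional to $\exp(-1/(1-|x|^2))$ on $B_1$\\
$\chi_s$, $K_s$ & $s^{-2}\chi(\cdot/s)$ and $\chi_s*K$\\
$F_n$ & $K*\kappa_n$, so that $\dot x_i=b_iF_n(x_i)$
\end{tabular}
\end{center}

\begin{ass}[Initial data]\label{a:data}
The function $\kappa^\circ\in L^1\cap L^\infty(\R^2)$ has $\|\kappa^\circ\|_{L^1}=1$. For each $n$, the initial positions $x_i^{n,\circ}$ are distinct, $b_i^{n,\circ}\in\{\pm1\}$, and
\[
\sup_n\bigg(\frac1n\sum_{i}|x_i^{n,\circ}|^2+\frac1{n^2}\sum_{i\ne j}\big[V(x_i^{n,\circ}-x_j^{n,\circ})\big]_+\bigg)<\infty .
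\]
\end{ass}

We fix $T>0$ and $M:=\max\{1,\|\kappa^\circ\|_{L^\infty}\}$. Constants $C$ may depend on $T$, $M$ and the supremum above, but not on $n$. Let $\mu_n^{\pm,\circ}$ be the empirical measures \eqref{emp} of the initial data, and set
\[
\eps_n:=n^{-1/2}+\sum_\pm\big\|\mu_n^{\pm,\circ}-[\kappa^\circ]_\pm\big\|_{\BL}.
\]
The term $n^{-1/2}$ is harmless, since $n$ atoms cannot approximate a bounded density to a higher order.

\begin{ass}[Annihilation radius]\label{a:delta}
As $n\to\infty$,
\[
\delta_n\to0\qquad\text{and}\qquad\frac{\log(\delta_n/\eps_n)}{\sqrt{\log(1/\delta_n)}}\to+\infty .
\]
\end{ass}

We usually omit the index $n$ from $\delta_n$, $\eps_n$ and from the derived quantities
\[
r:=\sqrt{\eps\delta},\qquad\lambda:=\log\frac\delta r=\log\frac r\eps,\qquad L:=\log\frac1r=\lambda+\log\frac1\delta .
\]
Assumption~\ref{a:delta} gives
\begin{equation}\label{scales}
\lambda\to\infty\qquad\text{and}\qquad\lambda\le L=o(\lambda^2).
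\end{equation}

\section{Preliminary results}\label{s:prel}

\subsection{The Coulomb kernel}

By Newton's theorem, $K_s(x)=\Theta(|x|/s)K(x)$ with $\Theta(a):=\int_{B_a}\chi\in[0,1]$. Consequently,
\begin{equation}\label{Ks}
|K(x)-K_s(x)|\le\frac{\mathbf 1_{|x|<s}}{|x|},\qquad|\nabla^jK_s(x)|\le\frac C{(s+|x|)^{1+j}}\quad(j=0,1,2).
\end{equation}
For $f\in L^1\cap L^\infty(\R^2)$, the field $K*f$ is bounded and has divergence $f$. The Calder\'on--Zygmund and Hardy--Littlewood theorems \cite{Ste70} give
\begin{equation}\label{CZ}
\|\nabla(K*f)\|_{L^p}\le\big\|\mathsf M|\nabla(K*f)|\big\|_{L^p}\le Cp\|f\|_{L^p}\qquad(2\le p<\infty),
\end{equation}
where $\mathsf M$ is the maximal operator and $C$ does not depend on $p$.

\subsection{Entropy solutions of the continuum problem}\label{s:ent}

Let $q(u,\xi):=\sgn(u-\xi)(|u|-|\xi|)$. This function is symmetric and $1$-Lipschitz in each variable, and $|q(u,\xi)|\le|u-\xi|$. As in \cite{EGH00}, we represent Young measures by functions of an additional variable $\alpha\in(0,1)$. We write $\langle\cdot\rangle$ for integration over $\alpha$.

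\begin{defn}\label{d:ent}
Let $u=u(t,x,\alpha)$ be bounded and belong to $L^\infty(0,T;L^1(\R^2\times(0,1)))$, and set $\kappa:=\langle u\rangle$ and $F:=K*\kappa$. We call $u$ an \emph{entropy process solution} of \eqref{P} if
\begin{equation}\label{ent}
\int_0^T\!\!\int\Big\langle|u-\xi|\,\partial_t\varphi+q(u,\xi)\,F\cdot\nabla\varphi-\sgn(u-\xi)\,|\xi|\,u\,\varphi\Big\rangle\de x\de t
+\int|\kappa^\circ-\xi|\,\varphi(0)\de x\ge0
\end{equation}
for all $\xi\in\R$ and all $0\le\varphi\in C_c^\infty([0,T)\times\R^2)$. If $u$ does not depend on $\alpha$, we call $\kappa=u$ an \emph{entropy solution}.
\end{defn}

Since $\div F=\kappa$, the latter is Kru\v zkov's notion for the flux $|\kappa|F$. Taking $\pm\xi$ large shows that an entropy solution is a weak solution.

Let $u_1,u_2$ be entropy process solutions with the same datum $\kappa^\circ$ and with fields $F_1,F_2$. Below they are evaluated at independent variables $\alpha_1,\alpha_2$, and $\langle\cdot\rangle$ integrates over both. For $h>0$ we define the following functions of time:
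\begin{align*}
Q_h&:=\iint\chi_h(x-y)\,\langle|u_1(x)-u_2(y)|\rangle\de x\de y,\qquad Q_0:=\int\langle|u_1-u_2|\rangle\de x,\\
A_h&:=\iint\big(F_2(x)-F_2(y)\big)\cdot\nabla\chi_h(x-y)\,\langle q(u_1(x),u_2(y))\rangle\de x\de y,\\
D_h&:=\iint\big(F_1(x)-F_2(x)\big)\cdot\nabla\chi_h(x-y)\,\langle q(u_1(x),u_2(y))\rangle\de x\de y .
\end{align*}
Let $Q_h^\circ$ be $Q_h$ with $\kappa^\circ$ in place of $u_1$ and $u_2$. As $h\to0$, we have $Q_h^\circ\to0$ and $Q_h\to Q_0$ a.e.

\begin{lem}[Doubling of variables]\label{l:doub}
For a.e.\ $t\in(0,T)$,
\begin{equation}\label{doub}
Q_h(t)\le Q_h^\circ+\int_0^t(A_h+D_h)\de s .
\end{equation}
Moreover, $A_h$ is bounded uniformly in $h$, and $\limsup_{h\to0}|A_h|\le\|u_2\|_{L^\infty}Q_0$ a.e.
\end{lem}

\begin{proof}
We first identify the initial trace. For $0\le\psi\in C_c^\infty(\R^2)$, \eqref{ent} yields
\[
\operatorname*{ess\,lim\,sup}_{t\downarrow0}\int\langle|u_i(t)-\xi|\rangle\psi\de x\le\int|\kappa^\circ-\xi|\psi\de x .
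\]
On any disc there are a finite partition of unity $(\psi_j)$ and constants $\xi_j$ for which $\sum_j\int|\kappa^\circ-\xi_j|\psi_j$ is arbitrarily small. Hence $\langle|u_i(t)-\kappa^\circ|\rangle\to0$ in $L^1_\loc$ as $t\downarrow0$ outside a null set.

Take $\varphi=\zeta(t)\,\omega(t-s)\,\chi_h(x-y)\,\psi(x)$, where $0\le\zeta\in C_c^\infty(0,T)$ and $\omega$ is a mollifier with small support. Apply \eqref{ent} to $u_1$ in the variables $(t,x)$ with $\xi=u_2(s,y,\alpha_2)$, and to $u_2$ in the variables $(s,y)$ with $\xi=u_1(t,x,\alpha_1)$. Integrate over the remaining variables and add. The terms without derivatives contribute
\[
-\sgn(u_1-u_2)\big(|u_2|u_1-|u_1|u_2\big)\varphi=-2[u_1u_2]_-\,\varphi\le0
\]
and can be dropped. Now let $\omega$ tend to a Dirac mass, then $\zeta\to\mathbf 1_{(0,t)}$, and finally $\psi\uparrow1$ with $\|\nabla\psi\|_{L^\infty}\to0$. These limits are justified, in order, by the continuity of translations in $L^1_\loc$, by the initial trace, and by the boundedness of $F_1$. This gives \eqref{doub}.

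The statement on $A_h$ is the commutator computation of \cite{DL89}. Substitute $y=x-hz$. By \eqref{CZ}, the quotient $(F_2(x)-F_2(x-hz))/h$ is bounded in $L^2(\mathrm dx)$ and converges there to $\nabla F_2(x)z$. Likewise, $\langle q(u_1(x),u_2(x-hz))\rangle$ is bounded in $L^2(\mathrm dx)$ and converges to $\langle q(u_1,u_2)\rangle(x)$. Since $\int z\otimes\nabla\chi(z)\de z=-\mathrm{Id}$, we obtain $A_h\to-\int\langle u_2\rangle\langle q(u_1,u_2)\rangle\de x$.
\end{proof}

\begin{prop}[Absence of oscillations]\label{p:rigid}
Every entropy process solution is an entropy solution $\kappa$, and
$\operatorname*{ess\,sup}_t\|\kappa(t)-\chi_h*\kappa(t)\|_{L^1}\to0$ as $h\to0$.
\end{prop}

\begin{proof}
Take $u_1=u_2=u$, so that $D_h=0$. Letting $h\to0$ in \eqref{doub} gives $Q_0(t)\le\|u\|_{L^\infty}\int_0^tQ_0$. Thus $Q_0=0$, which means that $u$ is independent of $\alpha$. It follows that $\int_0^T|A_h|\to0$, and then \eqref{doub} shows that $\operatorname*{ess\,sup}_tQ_h\to0$.
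\end{proof}

\begin{prop}[Weak--strong uniqueness]\label{p:uniq}
Suppose that an entropy solution $\kappa$ satisfies, for some $\Lambda>0$ and a.e.\ $t$, that $\kappa(t)\in BV(\R^2)$ and
\begin{equation}\label{reg}
|\nabla\kappa(t)|\big(B(x,s)\big)\le\Lambda\min\{s,1\}\qquad\text{for all }x\in\R^2,\ s>0 .
\end{equation}
Then $\kappa$ is the only entropy solution with datum $\kappa^\circ$.
\end{prop}

Condition \eqref{reg} holds if, uniformly in time, $\kappa(t)$ has bounded support and is piecewise Lipschitz with jumps along finitely many Lipschitz graphs.

\begin{proof}
Let $u_2=\kappa$, and let $u_1$ be another entropy solution. In this proof $C$ depends on both. Since $q$ is $1$-Lipschitz, an integration by parts in $y$ gives $|D_h|\le\int|F_1-F_2|\,g\de x$ with $g:=\chi_h*|\nabla\kappa|$. The measure $g\de x$ satisfies the bound in \eqref{reg}. Summing over dyadic annuli, we find $\int_{|x-y|>s}g(x)|x-y|^{-1}\de x\le C\log(e/s)$ for $s\in(0,1]$. Moreover,
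\[
|F_1-F_2|(x)\le Cs+\int_{|x-y|>s}\frac{|u_1-u_2|(y)}{|x-y|}\de y .
\]
Hence $|D_h|\le Cs+CQ_0\log(e/s)$. Optimising in $s$ and letting $h\to0$ in \eqref{doub}, we obtain $Q_0(t)\le C\int_0^tQ_0\log(e+1/Q_0)$. By Osgood's lemma, $Q_0=0$.
\end{proof}

\begin{ex}\label{ex}
The function
\[
\kappa(t):=A(t)\big(\mathbf 1_{B_1}-\mathbf 1_{B_{\sqrt2}\setminus B_1}\big),\qquad A(t):=\frac1{2\pi+t},
\]
is an entropy solution. Indeed, away from the two circles, \eqref{P} reduces to $A'=-A^2$. On the outer circle $F=0$. On the unit circle $F$ points outwards, and $q(-A,\xi)-q(A,\xi)=-2[A-|\xi|]_+\le0$. By Proposition~\ref{p:uniq} this solution is unique. Its mass $2\pi/(2\pi+t)$ decays by annihilation along the unit circle.
\end{ex}

\section{Definition and properties of the discrete problem}\label{s:Pn}

\subsection{Solutions and their energy}

By the \emph{annihilation step} we mean the following procedure: as long as there is a pair with $b_ib_j=-1$ and $|x_i-x_j|\le\delta$, choose one such pair and set $b_i=b_j=0$. The choices are arbitrary.

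\begin{defn}\label{d:Pn}
A solution of \eqref{Pn} consists of continuous positions $x(t)$ with $x(0)=x^{n,\circ}$ and of piecewise constant, right-continuous charges $b(t)$ with $b(0-):=b^{n,\circ}$, such that
\begin{enumerate}[(a)]
\item for each $t\in[0,T]$, $b(t)$ results from $b(t-)$ by the annihilation step at the positions $x(t)$;
\item the differential equation in \eqref{Pn} holds classically between the jump times of $b$, with the charged particles at distinct positions.
\end{enumerate}
\end{defn}

In particular, the supports of $\mu_n^+(t)$ and $\mu_n^-(t)$ are always more than $\delta$ apart.

\begin{prop}\label{p:energy}
Let Assumption~\ref{a:data} hold and let $e^{-n}\le\delta\le\frac12$. A solution exists, and it is unique up to the choices in the annihilation steps. Every solution satisfies
\begin{equation}\label{action}
\sup_{t\le T}\frac1n\sum_i|x_i(t)|^2\le C,\qquad\int_0^T\!\!\int|F_n|^2\de\mu_n\de t=\frac1n\sum_i\int_0^T|\dot x_i|^2\de t\le C .
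\end{equation}
\end{prop}

\begin{proof}
Between annihilations,
\[
\frac{\mathrm d}{\mathrm dt}\frac1n\sum_i|x_i|^2=\frac1{2\pi n^2}\sum_{i\ne j}b_ib_j\le1,\qquad\frac{\mathrm d}{\mathrm dt}E_n=-\frac1n\sum_i|\dot x_i|^2 .
\]
So the positions stay bounded. As opposite charges are $\delta$ apart, each term of $E_n$ is bounded from below, and therefore equal charges stay apart. There are at most $n/2$ annihilations. This proves existence, uniqueness and the first bound. For the second one, we bound the initial energy, the jumps of the energy, and the final energy.

Since $[V(x)]_-\le|x|^2$, Assumption~\ref{a:data} gives $E_n(x(0);b(0))\le C$.

Suppose that $b_i=1$ and $b_j=-1$ are set to zero at a positive time. Then $|x_i-x_j|=\delta$, and the energy increases by
\[
\frac1{2\pi n^2}\bigg(\log\frac1\delta+\sum_{l\ne i,j,\ b_l\neq0}b_l\log\frac{|x_i-x_l|}{|x_j-x_l|}\bigg).
\]
If $b_l=1$, then $|x_j-x_l|\ge\delta$, and hence $|x_i-x_l|\le2|x_j-x_l|$. The case $b_l=-1$ is symmetric. So each annihilation raises $E_n$ by at most $C/n$, and all of them together by at most $C$.

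Finally, $\tilde V:=\chi_{\delta/2}*\chi_{\delta/2}*V$ satisfies $\tilde V\le V$, with equality outside $B_\delta$, and $\tilde V(0)\le C\log(1/\delta)\le Cn$. Write $I(f,g):=\int(V*f)g\de x$, and set $g:=\chi_{\delta/2}*\kappa_n$ and $g_0:=\chi\int g$. The logarithmic energy of the neutral density $g-g_0$ is non-negative. Hence
\[
2E_n\ge I(g,g)-\frac{\tilde V(0)}n\ge2I(g_0,g)-I(g_0,g_0)-C\ge-C,
\]
where we used $|V*\chi|\le C(1+|x|^2)$ in the last step.
\end{proof}

\subsection{Absence of concentration}

In the rest of Section~\ref{s:Pn}, Assumptions~\ref{a:data} and~\ref{a:delta} are in force and $n$ is large. Set
\[
c(s):=\log\Big(1+\frac sr\Big),\qquad k(s):=\frac{c'(s)}s=\frac1{s(r+s)},\qquad m:=c\Big(\frac\delta{10}\Big)\in\Big[\frac\lambda2,\lambda\Big].
\]
A \emph{plan} for $\mu_n^\pm(t)$ is a measure $\gamma\ge0$ on $\R^2\times\R^2$ whose marginals satisfy $\gamma_1\le\mu_n^\pm(t)$ and $\gamma_2\le M\de z$. We call $\nu:=\mu_n^\pm(t)-\gamma_1$ its \emph{unassigned mass}, and define
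\begin{equation}\label{N}
N^\pm(t):=\inf_\gamma\Big\{\int c(|x-z|)\de\gamma(x,z)+m\,\nu(\R^2)\Big\},\qquad N:=N^++N^- .
\end{equation}
To a pair $(x,z)$ with $x\neq z$ we associate
\[
R:=|x-z|,\qquad\eta:=\nabla_x\,c(|x-z|)=k(R)(x-z),\qquad w:=R|\eta|=\frac R{r+R}.
\]
The same quantities for a second pair $(x',z')$ are denoted by $R',\eta',w'$.

\begin{lem}[Properties of $N^\pm$]\label{l:N}
\leavevmode
\begin{enumerate}[(i)]
\item The infimum in \eqref{N} is attained, and every optimal plan is concentrated on $\{0<R\le\delta/10\}$.
\item $N^\pm$ is Lipschitz between annihilation times and does not increase at these times. Moreover, $N^\pm(0)\le3e^{-\lambda}$.
\item If $\gamma$ is optimal, then
\begin{align}
(\eta-\eta')\cdot K(x-x')&\le k(\min\{R,R'\})&&\gamma\otimes\gamma\text{-a.e.},\label{mono1}\\
\eta\cdot K(x-x')&\le k(R)&&\gamma\otimes\nu\text{-a.e.}\label{mono2}
\end{align}
\end{enumerate}
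\end{lem}

\begin{proof}
(i) Plans have the form $\sum_i\Dirac_{x_i}\otimes f_i\de z$ with $f_i\ge0$, $\int f_i\le1/n$ and $\sum_if_i\le M$. Deleting mass with $R>\delta/10$ strictly lowers the cost. Weak-$*$ compactness in $L^\infty$ now gives a minimiser.

(ii) The constraints on the $f_i$ do not involve the positions, and $c$ is Lipschitz. When particle $i$ is annihilated, we delete $f_i$. This proves the first sentence, and shows that it suffices to bound the cost of $\mu_n^{\pm,\circ}$.

Multiply the heavier of $\mu_n^{\pm,\circ}$ and $[\kappa^\circ]_\pm$ by a constant so that their masses agree. This removes a mass of at most $\eps$. By Kantorovich--Rubinstein duality, the resulting measures have a coupling $\gamma$ with $\int\min\{R,1\}\de\gamma\le2\eps$. Since $\min\{c(s),m\}\le\min\{s,1\}/r$, the restriction of $\gamma$ to $\{R\le\delta/10\}$ is a plan with cost at most $2\eps/r+m\eps\le3\eps/r$.

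(iii) For $(x,z)$ and $(x',z')$ in the support of $\gamma$,
\begin{equation}\label{opt}
c(R)+c(R')\le c(|x'-z|)+c(|x-z'|).
\end{equation}
Otherwise we could lower the cost by exchanging $x$ and $x'$ in small portions of $\gamma$, of equal mass, near these two points. Similarly, if $x'$ is an atom of $\nu$, then $c(R)\le c(|x'-z|)$, since otherwise we could reassign a small portion from $x$ to $x'$. On the other hand, $c$ is concave and increasing, and $|x'-z|\le(|x'-z|^2+R^2)/(2R)$. Therefore
\[
c(|x'-z|)\le c(R)+\eta\cdot(x'-x)+\tfrac12k(R)|x-x'|^2 .
\]
Inserting this and its primed analogue in \eqref{opt} yields
\[
(\eta-\eta')\cdot(x-x')\le\tfrac12\big(k(R)+k(R')\big)|x-x'|^2,
\]
which implies \eqref{mono1}. The same argument gives \eqref{mono2}.
\end{proof}

\begin{prop}[Absence of concentration]\label{p:conc}
There exist $M_*$ and $\vartheta>0$, depending only on $M$ and $T$, such that for all large $n$
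\begin{equation}\label{conc}
\sup_{t\le T}\int\big[\chi_r*\mu_n^\pm(t)-M_*\big]_+\de x\le2e^{-\vartheta\lambda}.
\end{equation}
\end{prop}

\begin{proof}
In Steps 1--4 we show that, for a.e.\ $t$ and all $p\ge2$,
\begin{equation}\label{ODE}
\frac{\mathrm dN}{\mathrm dt}\le C\frac L\lambda N+CpN^{1-1/p},
\end{equation}
where $C$ depends only on $M$. Since \eqref{Pn} is invariant under $b\mapsto-b$, it is enough to bound the derivative of $N^+$. Fix a time $t$ at which $N^+$ is differentiable and no annihilation occurs. Let $\gamma^\pm$ be optimal plans with unassigned masses $\nu^\pm$, and write $\gamma:=\gamma^+$. In double integrals, $\gamma$ acts on $(x,z)$ and its copy $\gamma'$ acts on $(x',z')$. We repeatedly use $c(3s)\le3c(s)$, the bounds
\begin{equation}\label{basic1}
\int w\de\gamma^\pm\le\int c(R)\de\gamma^\pm\le N,\qquad\nu^\pm(\R^2)\le\frac Nm,
\end{equation}
and the following consequence of $\gamma_2\le M\de z$:
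\begin{equation}\label{basic2}
\int_{|z-y|\le s}k(|z-y|)\de\gamma\le2\pi Mc(s)\qquad\text{for all }y\in\R^2,\ s>0 .
\end{equation}
\smallskip

\textit{Step 1: a competitor.} For $0<s\le\delta/10$, let $\Phi_\tau$ be the flow of the smooth, bounded, autonomous field $K_s*\kappa_n(t)$. Its divergence $\chi_s*\kappa_n(t)$ is non-negative within distance $\delta/2$ of the positive particles. For small $\tau>0$ we therefore have $\det\nabla\Phi_\tau\ge1$ on the support of $\gamma_2$. Hence the image of $\gamma$ under $(x_i(t),z)\mapsto(x_i(t+\tau),\Phi_\tau(z))$ is a plan for $\mu_n^+(t+\tau)$. We differentiate its cost at $\tau=0$ and then let $s\to0$, using $|\eta|\le1/r$ and $\|K_s-K\|_{L^1}\to0$. This gives
\[
\frac{\mathrm dN^+}{\mathrm dt}\le\iint\eta\cdot\big(K(x-x')-K(z-x')\big)\de\kappa_n(x')\de\gamma=I_1-I_2+I_3,
\]
where
\begin{gather*}
I_1:=\iint\eta\cdot(K-K_R)(x-x')\de\kappa_n(x')\de\gamma,\qquad
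I_2:=\iint\eta\cdot(K-K_R)(z-x')\de\kappa_n(x')\de\gamma,\\
I_3:=\iint G(x')\de\kappa_n(x')\de\gamma,\qquad G(y)=G_{x,z}(y):=\eta\cdot\big(K_R(x-y)-K_R(z-y)\big).
\end{gather*}
Only points with $|x-x'|<2R\le\delta/5$ contribute to $I_1$ and $I_2$. In these two terms we may thus replace $\kappa_n$ by $\mu_n^+=\gamma_1+\nu^+$.
\smallskip

\textit{Step 2: $I_1\le CN$.} If $|x-x'|<R$, then $|z-x'|<2R$, and so
\begin{equation}\label{kk}
k(R)\mathbf 1_{|x-x'|<R}\le4k(|z-x'|)\mathbf 1_{|z-x'|<2R}.
\end{equation}
Recall that $K-K_R$ equals $K$ times a factor in $[0,1]$ which vanishes outside $B_R$. By \eqref{mono2}, \eqref{kk} and \eqref{basic2}, the contribution of $\nu^+$ is at most $Cc(\delta/5)\nu^+(\R^2)\le CN$.

For the contribution of $\gamma_1$, put $R_0:=\min\{R,R'\}$ and split $K-K_R=(K-K_{R_0})+(K_{R_0}-K_R)$. The vector $(K-K_{R_0})(x-x')$ changes sign when the two pairs are exchanged. By \eqref{mono1}, \eqref{kk} and \eqref{basic2},
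\begin{align*}
\iint\eta\cdot(K-K_{R_0})(x-x')\de\gamma\de\gamma'
&=\frac12\iint(\eta-\eta')\cdot(K-K_{R_0})(x-x')\de\gamma\de\gamma'\\
&\le\iint_{R\le R'}k(R)\mathbf 1_{|x-x'|<R}\de\gamma\de\gamma'\le C\int c(2R')\de\gamma'\le CN .
\end{align*}
The vector $(K_{R_0}-K_R)(x-x')$ vanishes unless $R'<R$ and $|x-x'|<R$. In that case $|x-z'|<2R$, and by \eqref{Ks} its length is at most $C/(R'+|x-x'|)\le C/|x-z'|$. Integrating first with respect to $\gamma'$, we find that it contributes at most $C\int|\eta|R\de\gamma\le CN$.
\smallskip

\textit{Step 3: $|I_2|\le CN$.} The integrand is bounded in absolute value by
\[
\frac{\mathbf 1_{|z-x'|<R}}{(r+R)|z-x'|}\le k(|z-x'|)\mathbf 1_{|z-x'|<\delta/10}.
\]
By \eqref{basic2}, the contribution of $\nu^+$ is at most $Cm\,\nu^+(\R^2)\le CN$, and that of the pairs with $|z-x'|\le2R'$ is at most $C\int c(2R')\de\gamma'\le CN$. For the remaining pairs, $|z-z'|\le2|z-x'|$, so the integrand is at most $2|\eta|\,|z-z'|^{-1}\mathbf 1_{|z-z'|<2R}$. Integrating first with respect to $\gamma'$ gives $C\int w\de\gamma\le CN$.
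\smallskip

\textit{Step 4: estimate of $I_3$.} From \eqref{Ks} and the inequality $Rs(r+s)\le(r+R)(R+s)^2$ we get
\begin{equation}\label{G}
|G(y)|\le\frac{Cw}{(R+|z-y|)^2}\le Ck(|z-y|),\qquad|\nabla G(y)|\le\frac{Cw}{(R+|z-y|)^3}.
\end{equation}
Let $f$ be the density of $\gamma_2^+-\gamma_2^-$, so that $|f|\le M$ and $\|f\|_{L^1}\le1$. We decompose
\[
\kappa_n=f+(\nu^+-\nu^-)+(\gamma_1^+-\gamma_2^+)-(\gamma_1^--\gamma_2^-).
\]

For the first part, set $v:=K*f$. Then
\[
\Big|\int Gf\de y\Big|=\big|\eta\cdot\big(\chi_R*v(x)-\chi_R*v(z)\big)\big|\le w\sup_{B(z,R)}\chi_R*|\nabla v|\le Cw\,\mathsf M|\nabla v|(z).
\]
By H\"older's inequality, $w\le1$, \eqref{basic1} and \eqref{CZ}, the integral of this with respect to $\gamma$ is at most $CpN^{1-1/p}$.

For the second part, \eqref{G} and \eqref{basic2} give $\int|G(y)|\de\gamma\le C(c(1)+1)\le CL$ for every $y$. So it contributes at most $CLN/m\le C(L/\lambda)N$.

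Each of the last two parts contributes at most $\iint|G(x')-G(z')|\de\gamma(x,z)\de\gamma^\pm(x',z')$. We apply \eqref{G} in three regions.
\begin{itemize}
\item If $R'\le R$, the integrand is at most $CwR(R+|z-z'|)^{-3}$. Its integral over $(x',z')$ is at most $Cw$.
\item If $R<R'$ and $|z-z'|>2R'$, then $w\le w'$, and the integrand is at most $Cw'R'|z-z'|^{-3}$. Its integral over $(x,z)$ is at most $Cw'$.
\item If $R<R'$ and $|z-z'|\le2R'$, the integrand is at most $Ck(|z-x'|)+Ck(|z-z'|)$, and both distances are at most $3R'$. Its integral over $(x,z)$ is at most $Cc(3R')$.
\end{itemize}
By \eqref{basic1} the total is at most $CN$. This proves \eqref{ODE}.
\smallskip

\textit{Step 5: conclusion.} We may assume that $N>0$, since otherwise no particle is left. As long as $Y:=\log(1/N)\ge2$, we can take $p=Y$ in \eqref{ODE}, which gives $Y'\ge-C(L/\lambda+Y)$. The jumps of $Y$ are upwards. Hence, as long as $Y\ge2$,
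\[
Y(t)\ge e^{-CT}(\lambda-\log6)-L/\lambda .
\]
By \eqref{scales}, for large $n$ the right-hand side exceeds $\vartheta\lambda>2$, where $\vartheta:=\frac12e^{-CT}$. So $Y$ never reaches $2$, and $N\le e^{-\vartheta\lambda}$ on $[0,T]$.

The part of $\mu_n^\pm$ which an optimal plan moves by at most $r$ gives mass at most $4\pi r^2M$ to every disc of radius $r$. Its convolution with $\chi_r$ is thus bounded by $M_*:=4\pi M\|\chi\|_{L^\infty}$. The rest of $\mu_n^\pm$ has mass at most $N/\log2$, and \eqref{conc} follows.
\end{proof}

\subsection{The mollified densities}

For $\sqrt{r\delta}\le\ell\le\delta/10$ we set
\[
\rho^\pm:=\chi_\ell*\mu_n^\pm,\qquad\bar F:=K_\ell*\kappa_n,\qquad J^\pm:=\chi_\ell*(F_n\mu_n^\pm),\qquad S^\pm:=J^\pm-\rho^\pm\bar F .
\]
Then
\begin{equation}\label{moll}
\rho^+\rho^-=0,\qquad\div\bar F=\rho^+-\rho^-,\qquad\partial_t\rho^\pm\pm\div J^\pm=0,
\end{equation}
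where the last equation holds between annihilation times.

\begin{prop}[A good scale]\label{p:comm}
One can choose $\ell=\ell_n\in[\sqrt{r\delta},\delta/10]$, independent of time, such that
\[
[\rho^\pm-M_*]_+\to0\qquad\text{and}\qquad\mathbf 1_{\{\rho^\pm\le M_*+1\}}\big(1+|\nabla\rho^\pm|\big)|S^\pm|\to0
\]
in $L^1_\loc([0,T]\times\R^2)$ as $n\to\infty$.
\end{prop}

\begin{proof}
We write the estimates for $\rho:=\rho^+$ and $S:=S^+$; the other sign is identical. Set
\[
P_\ell(x):=\frac\ell{(\ell+|x|)^3},\qquad\sigma:=P_\ell*\mu_n,\qquad U:=|\nabla\bar F|+\sigma .
\]

\textit{Step 1: pointwise bounds.} We claim that, wherever $\rho\le M_*+1$,
\begin{equation}\label{pw}
\ell|\nabla\rho|\le CL^2,\qquad|S|\le C\ell\,U\big(1+\min\{\sigma,L^2\}\big).
\end{equation}
With $a:=1/(1-|x|^2)$, we have $|\nabla\chi|\le2a^2\chi\le Ce^{-a/2}$ on $B_1$. We use the first bound if $a\le4L$, and the second one otherwise. Since $e^{-2L}=r^2\le\ell^2$, this gives
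\begin{equation}\label{harn}
\ell|\nabla\chi_\ell|\le CL^2(\chi_\ell+1).
\end{equation}
The first claim follows.

If $\rho(x)=0$, then $S(x)=0$. Otherwise $B:=B(x,4\ell)$ contains no negative particle. Let $\mu'$ be the restriction of $\mu_n^+$ to $B$, and let $\kappa'':=\kappa_n-\mu'$. Then $\mu'(B)\le\min\{1,C\ell^2\sigma(x)\}$, and
\begin{multline*}
S(x)=\int\chi_\ell(x-y)\big(K*\kappa''(y)-K*\kappa''(x)\big)\de\mu'(y)-\rho(x)\,K_\ell*\mu'(x)\\
+\frac12\iint\big(\chi_\ell(x-y)-\chi_\ell(x-y')\big)K(y-y')\de\mu'(y)\de\mu'(y').
\end{multline*}
By \eqref{Ks}, $|\nabla K*\kappa''(x)|\le|\nabla\bar F(x)|+C\sigma(x)$, and $\ell|\nabla^2K*\kappa''|\le C\sigma(x)$ on $B(x,\ell)$. So the first line is bounded by $C\ell\rho U$. The Lipschitz bound on $\chi_\ell$ shows that the double integral is bounded by $C\ell^{-3}\mu'(B)^2\le C\ell\sigma^2$. Alternatively, \eqref{harn} says that $\log(\chi_\ell+1)$ has Lipschitz constant $CL^2/\ell$, whence
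\[
|\chi_\ell(x-y)-\chi_\ell(x-y')|\le\frac{CL^2}\ell|y-y'|\big(\chi_\ell(x-y)+\chi_\ell(x-y')+1\big).
\]
This bounds the double integral by $CL^2\ell\sigma(\rho+1)$, and \eqref{pw} is proved.
\smallskip

\textit{Step 2: reduction to bounded densities.} Let $f^\pm:=\min\{\chi_r*\mu_n^\pm,M_*\}$. These functions do not depend on $\ell$ and are bounded in $L^2(\R^2)$. Let $H$ be any of the kernels $\chi_\ell$, $\ell\nabla\chi_\ell$, $P_\ell$, $\nabla K_\ell$. Then $\|\nabla H\|_{L^1}\le C/\ell$, and the integral of $|H|$ over any unit disc is at most $CL$. We have
\[
H*\mu_n^\pm-H*f^\pm=(H-\chi_r*H)*\mu_n^\pm+H*[\chi_r*\mu_n^\pm-M_*]_+ .
\]
Let $g$ be the sum of the absolute values of these differences, over the four kernels and both signs. By \eqref{conc} and $r/\ell\le e^{-\lambda/2}$, the integral of $g(t)$ over any unit disc is at most $C(e^{-\lambda/2}+Le^{-\vartheta\lambda})$. In view of \eqref{scales},
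\begin{equation}\label{negl}
L^8g\to0\qquad\text{in }L^1_\loc([0,T]\times\R^2).
\end{equation}
Put $\omega^\pm:=\ell|\nabla\chi_\ell*f^\pm|$ and $\bar U:=1+|\nabla K_\ell*(f^+-f^-)|$. By \eqref{CZ}, $\bar U$ is bounded in $L^2_\loc$. By the definition of $g$,
\[
\rho\le M_*+g,\qquad\ell|\nabla\rho|\le\omega^++g,\qquad\sigma\le C+g,\qquad U\le C\bar U+g .
\]
The first inequality proves the first assertion of the proposition. We insert the other three in \eqref{pw}, treating the sets $\{g\le1\}$ and $\{g>1\}$ separately, and obtain
\begin{equation}\label{last}
\mathbf 1_{\{\rho\le M_*+1\}}(1+|\nabla\rho|)|S|\le C(\ell+\omega^+)\bar U+CL^4\big(\sqrt g\,\bar U+g\big).
\end{equation}
The last term tends to zero in $L^1_\loc$ by \eqref{negl} and the Cauchy--Schwarz inequality.
\smallskip

\textit{Step 3: choice of $\ell$.} By Plancherel's theorem,
\[
\int_0^\infty\|\ell\nabla\chi_\ell*f^\pm\|_{L^2}^2\frac{\mathrm d\ell}\ell=C\|f^\pm\|_{L^2}^2\le C .
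\]
The interval $[\sqrt{r\delta},\delta/10]$ has measure $\lambda/2-\log10$ with respect to $\mathrm d\ell/\ell$. It therefore contains an $\ell$ with $\sum_\pm\int_0^T\|\omega^\pm\|_{L^2}^2\de t\le C/\lambda$. For this $\ell$, the first term on the right of \eqref{last} also tends to zero.
\end{proof}

\section{Statement and proof of the main theorem}\label{s:t}

\begin{thm}[Discrete-to-continuum limit in the plane]\label{t}
Let Assumptions~\ref{a:data} and~\ref{a:delta} hold, let $T>0$, and take for each $n$ any solution of \eqref{Pn}. Then every subsequence has a further subsequence along which
\begin{equation}\label{conv}
\sup_{0\le t\le T}\big\|\mu_n^\pm(t)-[\kappa(t)]_\pm\big\|_{\BL}\to0,
\end{equation}
where $\kappa\in C([0,T];L^1(\R^2))$ is an entropy solution of \eqref{P} with $\kappa(0)=\kappa^\circ$. If \eqref{P} has an entropy solution which satisfies \eqref{reg}, then the whole sequence converges to it.
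\end{thm}

The proof has five steps. Step 1 extracts a limit which may still oscillate. Steps 2--4 show that it is an entropy process solution, and Step 5 removes the oscillations.

\begin{proof}
We do not relabel subsequences. Let $\ell$ be as in Proposition~\ref{p:comm}, and set $\bar\kappa_n:=\chi_\ell*\kappa_n$. By \eqref{moll}, $\rho^\pm=[\bar\kappa_n]_\pm$.
\smallskip

\textit{Step 1: compactness.} One annihilation changes $\kappa_n$ by at most $\delta/n$ in the norm $\|\cdot\|_{\BL}$. Together with \eqref{action}, this gives
\[
\|\kappa_n(t)-\kappa_n(s)\|_{\BL}\le C\sqrt{|t-s|}+\delta,\qquad\|\kappa_n(0)-\kappa^\circ\|_{\BL}\le\eps+\delta .
\]
The measures $\mu_n(t)$ are tight, uniformly in $t$. By the Arzel\`a--Ascoli argument, a subsequence of $\kappa_n$ converges in $\|\cdot\|_{\BL}$, uniformly in time, to a curve $\kappa$ which is continuous in this norm and starts at $\kappa^\circ$. Since $K_s$ is bounded and Lipschitz, and $\|K_s-K_\ell\|_{L^1}+\|K_s-K\|_{L^1}\le Cs$ for $\ell\le s$, it follows that
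\begin{equation}\label{Fconv}
\bar F\to F:=K*\kappa\qquad\text{in }L^1_\loc([0,T]\times\R^2).
\end{equation}
By Proposition~\ref{p:comm}, $\bar\kappa_n$ differs from its truncation to $[-M_*,M_*]$ by a term which vanishes in $L^1_\loc$. Along a subsequence the truncations generate a Young measure. Let $u(t,x,\cdot)$ be its quantile function. Then $|u|\le M_*$, and
\begin{equation}\label{YM}
\Psi(\bar\kappa_n)\rightharpoonup\langle\Psi(u)\rangle\qquad\text{in }L^1_\loc
\end{equation}
for every Lipschitz function $\Psi$. If $\Psi$ is also bounded, the convergence is weak-$*$ in $L^\infty$. In particular, $\langle u\rangle=\kappa$ and $\int\langle|u(t)|\rangle\de x\le1$ for a.e.\ $t$. Finally, since $\|\chi_\ell*\mu\|_{L^1}\le C\|\mu\|_{\BL}/\ell$ and $\eps/\ell\to0$,
\begin{equation}\label{IC}
\chi_\ell*\mu_n^{\pm,\circ}\to[\kappa^\circ]_\pm\qquad\text{in }L^1(\R^2).
\end{equation}
\smallskip

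\textit{Step 2: the conservation law.} We claim that $J^\pm-\min\{\rho^\pm,M_*+1\}\bar F\to0$ in $L^1_\loc$. Where $\rho^\pm\le M_*+1$, this is part of Proposition~\ref{p:comm}. Let $Z$ be the set where $\rho^\pm>M_*+1$, intersected with a fixed compact set. By the same proposition, $|Z|\le\iint_Z\rho^\pm\to0$. Hence $\iint_Z|\bar F|\to0$ by \eqref{Fconv}. Moreover, $|J^\pm|^2\le\rho^\pm\,\chi_\ell*(|F_n|^2\mu_n^\pm)$, so that \eqref{action} gives
\[
\iint_Z|J^\pm|\le C\Big(\iint_Z\rho^\pm\Big)^{1/2}\to0 .
\]
This proves the claim. By \eqref{Fconv} and \eqref{YM}, $J^++J^-\to\langle|u|\rangle F$ in the sense of distributions.

Between annihilations, $\partial_t\bar\kappa_n+\div(J^++J^-)=0$. For a test function $\varphi$, the jumps of $\int\varphi\bar\kappa_n\de x$, including the one at $t=0$, add up to at most $\delta\|\nabla\varphi\|_{L^\infty}$. In the limit we obtain $\partial_t\langle u\rangle+\div(\langle|u|\rangle F)=0$ with datum $\kappa^\circ$. Since $\div F=\langle u\rangle$, we may write this, for any $\xi\in\R$, as
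\begin{equation}\label{CL}
\partial_t\langle u-\xi\rangle+\div\big(\langle|u|-|\xi|\rangle F\big)+|\xi|\langle u\rangle=0 .
\end{equation}
Here and below, such relations are tested with $\varphi\in C_c^\infty([0,T)\times\R^2)$, and include the initial term obtained by replacing $u$ with $\kappa^\circ$.
\smallskip

\textit{Step 3: an inequality for each species.} Let $\beta\in C^2([0,\infty))$ be non-decreasing and constant on $[M_*+1,\infty)$, with $\beta(0)=0$. Put $\beta_1(s):=s(s\beta'(s)-\beta(s))$, which is a Lipschitz function. By \eqref{moll}, between annihilations
\[
\partial_t\beta(\rho^\pm)\pm\div\big(\beta(\rho^\pm)\bar F\big)+\beta_1(\rho^\pm)=\mp\beta'(\rho^\pm)\div S^\pm .
\]
At an annihilation, $\beta(\rho^\pm)$ does not increase at any point. We test with $\varphi\ge0$. The right-hand side then contributes at most $\iint|\nabla(\varphi\beta'(\rho^\pm))||S^\pm|$, which tends to zero by Proposition~\ref{p:comm}. Using \eqref{Fconv}--\eqref{IC} for the other terms, we find
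\[
\partial_t\langle\beta([u]_\pm)\rangle\pm\div\big(\langle\beta([u]_\pm)\rangle F\big)+\langle\beta_1([u]_\pm)\rangle\le0 .
\]
Only the values of $\beta$ on $[0,M_*]$ matter here. On this interval, let $\beta'$ converge boundedly and pointwise to the indicator function of $(|\xi|,\infty)$. We obtain
\begin{equation}\label{half}
\partial_t\langle[u-\xi]_\pm\rangle\pm\div\big(\langle[u-\xi]_\pm\rangle F\big)+|\xi|\big\langle|u|\mathbf 1_{\pm(u-\xi)>0}\big\rangle\le0\qquad\text{whenever }\pm\xi\ge0 .
\end{equation}
\smallskip

\textit{Step 4: the entropy inequalities.} For $\pm\xi\ge0$ we have
\[
|u-\xi|=2[u-\xi]_\pm\mp(u-\xi),\qquad q(u,\xi)=\pm2[u-\xi]_\pm\mp(|u|-|\xi|).
\]
The corresponding combination of \eqref{half} and \eqref{CL} is \eqref{ent}, except that $\sgn0$ takes the value $\mp1$. We approach a given $\xi$ from above and from below, and average the two limiting inequalities. This gives \eqref{ent} with $\sgn0=0$. Hence $u$ is an entropy process solution.
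\smallskip

\textit{Step 5: convergence of each species.} By Proposition~\ref{p:rigid}, $u=\kappa$ is an entropy solution. The Young measure is thus a Dirac mass, and by tightness $\bar\kappa_n\to\kappa$ strongly in $L^1((0,T)\times\R^2)$. By Step 1, $\chi_h*\kappa\in C([0,T];L^1)$ for each $h>0$, and by Proposition~\ref{p:rigid} this family is Cauchy as $h\to0$. So $\kappa\in C([0,T];L^1)$.

Let $t_n\to t$ in $[0,T]$. The functions $s\mapsto\mu_n(s)(\R^2)=\|\bar\kappa_n(s)\|_{L^1}$ are non-increasing, and they converge in $L^1(0,T)$ to the continuous function $\|\kappa(s)\|_{L^1}$. Comparing with times slightly before $t$, we get
\[
\limsup_{n\to\infty}\mu_n(t_n)(\R^2)\le\|\kappa(t)\|_{L^1}.
\]
For $t=0$ this holds because $\|\kappa^\circ\|_{L^1}=1$. Any narrow limit point $(\mu^+,\mu^-)$ of $(\mu_n^+(t_n),\mu_n^-(t_n))$ therefore satisfies $\mu^+-\mu^-=\kappa(t)$ and $(\mu^++\mu^-)(\R^2)\le\|\kappa(t)\|_{L^1}$. This forces $\mu^\pm=[\kappa(t)]_\pm$, and \eqref{conv} follows. The last assertion of the theorem follows from Proposition~\ref{p:uniq}.
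\end{proof}

\section{Random data and optimality of the annihilation radius}\label{s:sharp}

\begin{cor}[Independent particles]\label{c:iid}
Let $\kappa^\circ$ be bounded with compact support and $\|\kappa^\circ\|_{L^1}=1$. Let $X_1,X_2,\dots$ be independent with density $|\kappa^\circ|$, and take $x_i^{n,\circ}=X_i$ and $b_i^{n,\circ}=\sgn\kappa^\circ(X_i)$. If
\[
\delta_n\to0\qquad\text{and}\qquad\frac{\log(n\delta_n^2)}{\sqrt{\log n}}\to+\infty,
\]
then the conclusions of Theorem~\ref{t} hold almost surely.
\end{cor}

\begin{proof}
Assumption~\ref{a:data} holds almost surely by the strong law of large numbers for $U$-statistics. Let $\Delta:=\mu_n^{\pm,\circ}-[\kappa^\circ]_\pm$. Approximating a Lipschitz function by step functions on dyadic squares $Q$ gives, for every integer $j_0\ge0$,
\[
\|\Delta\|_{\BL}\le C2^{-j_0}+C\sum_{j=0}^{j_0}2^{-j}\sum_{Q\text{ of side }2^{-j}}|\Delta(Q)| .
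\]
By the Cauchy--Schwarz inequality, the inner sum has expectation at most $C2^jn^{-1/2}$, where $C$ depends on the support of $\kappa^\circ$. With $2^{j_0}\approx\sqrt n$ we get $\mathbb E\|\Delta\|_{\BL}\le Cn^{-1/2}\log n$. Changing one $X_i$ changes $\|\Delta\|_{\BL}$ by at most $2/n$. By McDiarmid's inequality and the Borel--Cantelli lemma, almost surely $\eps_n\le Cn^{-1/2}\log n$ for large $n$. Assumption~\ref{a:delta} follows.
\end{proof}

\begin{prop}[Optimality]\label{p:sharp}
Let $e^{-n}\le\delta_n\to0$, and let $\kappa^\circ$ be the initial datum of Example~\ref{ex}. For $n$ running through the large powers of $2$, there are initial data which satisfy Assumption~\ref{a:data} and
\[
\eps_n\le C\max\{\delta_n,n^{-1/2}\},
\]
and corresponding solutions of \eqref{Pn}, such that \eqref{conv} holds for no $T>0$, no subsequence and no entropy solution $\kappa$.
\end{prop}

\begin{proof}
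Let $d:=\max\{\delta_n,n^{-1/2}\}$. Let $n_1$ be the power of $2$ in $(\frac1{4d},\frac1{2d}]$, and let $n_2:=n/(2n_1)\ge\sqrt n$. For $1\le j\le2n_2$ we place a ring of $n_1$ particles on the circle of radius $\sqrt{j/n_2}$. For $j\le n_2$ they are positive, and their angles are the even multiples of $\pi/n_1$. For $j>n_2$ they are negative, and their angles are the odd multiples.

Each particle corresponds to an adjacent annular sector of $|\kappa^\circ|$-mass $1/n$. These sectors have mean diameter at most $C(1/n_1+1/n_2)$, so $\eps_n\le Cd$. Particles on rings $j\ne j'$ are at least $|j-j'|/(3n_2)$ apart. Pairs on the same ring are at least $1/n$ apart and make up a fraction at most $n^{-1/2}$ of all pairs. Hence Assumption~\ref{a:data} holds.

The configuration is symmetric under reflection in each of the rays on which the particles lie. The differential equation preserves this symmetry, and a ring cannot collapse to the origin. So every particle stays on its ray. When two rings of opposite sign come within distance $\delta_n$, we annihilate both of them, pairing each positive particle with its anticlockwise neighbour. This defines a symmetric solution. A negative particle outside $B_{1/2}$ is at distance at least $\frac12\sin(\pi/n_1)\ge1/n_1>\delta_n$ from the positive rays, and so it cannot be annihilated there.

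Suppose that \eqref{conv} holds along a subsequence. By Proposition~\ref{p:uniq}, $\kappa$ is the solution of Example~\ref{ex}. Take a smooth $\phi$ with $\phi=0$ on $B_{1/2}$ and $\phi=1$ outside $B_{3/4}$. Then $\int\phi\de\mu_n^-$ has no jumps, and by \eqref{action}
\[
\Big|\int\phi\de\mu_n^-(T)-\frac12\Big|\le C\Big(\int_0^T\!\!\int|\nabla\phi|^2\de\mu_n^-\de t\Big)^{1/2}\to0,
\]
because $[\kappa]_-$ vanishes on $B_1$. This contradicts $\int\phi\,[\kappa(T)]_-\de x=\pi/(2\pi+T)<\frac12$.
\end{proof}

\end{document}
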